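# Diffusion in a non-uniformly expanding medium: Brownian horizon, mixing and first-passage properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a uniformly expanding medium with scale factor $a(t)$, mixing and absorption are decided by whether the Brownian conformal time $\int dt/a^2$ is finite. We study non-uniform, anisotropic expansions in any dimension. Apart from smoothness, we assume only that no volume element shrinks and that all local stretches stay within a constant factor of $a(t)$. In this class the conformal-time criterion fails in both directions, even for arbitrarily weak distortions, because growth can rectify Brownian motion. We find the criteria that replace it. The Brownian horizon is bounded by a multiple of $\ell=\sqrt D\int dt/(a\sqrt t)$, and this bound is attained. Persistent memory of the initial position and survival in an absorbing cage are guaranteed in every medium of the class if and only if $\ell$ stays finite. When $a/\sqrt t$ is monotone, absorption is guaranteed if and only if $\liminf a/(\sqrt t\,\ln\ln t)=0$. For $a=t^\gamma$ the critical exponent $\gamma=1/2$ is universal, but the critical behavior is not: mixing can fail, and the survival exponent can be exponentially small in the radius of the cage.

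## I. Introduction

Real media seldom grow at the same rate everywhere. Different regions of the embryonic gut, for instance, elongate at different rates while cells migrate along it [1], and non-uniform growth alters reaction-diffusion patterns [2]. A global scale factor is thus only a coarse description of an expanding medium. It is natural to ask which predictions about diffusion can be made from that description alone.

Yuste, Abad and Escudero [3] derived the Fokker-Planck (FP) equation for an arbitrary expansion and solved it for uniform expansion. There the comoving position is a Brownian motion run with the conformal time $\tau=\int dt/a^2$. If $\tau(\infty)$ is finite, distant pulses never mix, and a particle may survive forever in an expanding absorbing sphere (see also Ref. [4]). Otherwise mixing is complete and absorption is certain. Later work has covered anomalous diffusion [5], evolution equations on arbitrarily deforming domains [6], and solutions for adjacent intervals that each grow uniformly [7]. We know of no criterion for mixing or survival under general non-uniform growth.

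Related results exist for random walks among time-dependent conductances. Dembo, Huang and Zheng [8] proved Gaussian bounds and a Harnack inequality when the vertex weights increase but remain bounded. Li and Park [9] settled recurrence and transience for conductances that increase to a finite limit. On the other hand, oscillating conductances can make a walk ballistic [10] or push it toward prescribed sites [11], and Huang and Kumagai [10] noted that such oscillations can be imitated by conductances that increase without bound. An expanding medium lies between these situations: its growth is monotone and unbounded, but limited by $a(t)$.

Here we determine how much transport a given scale factor permits. Section II defines the class of media and a conformal length $\ell$. In Sec. III A we bound the propagator, adapting methods of Nash [12], Moser [13], and Carlen and Loss [14]. That increasing volume has a favorable sign in such estimates was used on graphs in Ref. [8]. In Sec. III B we build growth ratchets, relatives of Parrondo's reversible ratchet [15] in which no material length ever decreases. These two ingredients show in Sec. III C that the largest Brownian horizon is of order $\ell$, rather than $\sqrt{D\tau}$, and they give a necessary and sufficient condition for memory to persist in every medium. Power laws are treated in Sec. III D.

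Section IV deals with absorbing boundaries. We obtain the exact condition for survival to be possible in every medium and, for regular scale factors, the exact condition for absorption to be certain in every medium. Between the two lies a window in which the scale factor does not determine the fate of the particle. Conclusions and open questions are given in Sec. V.

## II. Diffusion equation for non-uniform expansion

### A. Describing the distortion

We measure time in units of the initial time, so $t\ge1$. The material point with comoving coordinate $x\in\mathbb R^d$ is located at $y=f(x,t)$, where $f(\cdot,t)$ is a diffeomorphism of $\mathbb R^d$ and $f(x,1)=x$. The velocity field is defined by $u(f(x,t),t)=\partial_tf(x,t)$, and $J=\det\nabla f$.

We take $f$ smooth, with $\nabla f$ and its derivatives bounded on bounded time intervals. This makes the propagator smooth with Gaussian decay and justifies the integrations by parts below. None of our constants depends on these bounds.

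Let $a(t)$ be smooth and non-decreasing, with $a(1)=1$ and $a(t)\to\infty$. Fix $K>1$, which may be arbitrarily close to 1. We consider all media satisfying

$$\nabla\cdot u=\partial_t\ln J\ge0, \tag{1}$$

$$K^{-1}a(t)\le|\nabla f(x,t)\,e|\le Ka(t)\quad\text{for all }x,\ t\text{ and unit vectors }e. \tag{2}$$

The phrase "every medium" refers to this class. It includes the uniform medium $f=a(t)x$ and allows shear, rotation, and inhomogeneities on any scale. The letters $c$ and $C$ denote positive constants that depend only on $d$ and $K$, unless stated otherwise, and may change from line to line.

### B. Fokker-Planck and Langevin equations

For constant diffusivity $D$ and no intrinsic drift, the FP equation of Ref. [3] is

$$\partial_tP=-\nabla\cdot(uP)+D\nabla^2P, \tag{3}$$

corresponding to $dY=u\,dt+\sqrt{2D}\,dW$. The material derivative of $f^{-1}$ vanishes. By Itô's formula, the comoving position $X_t=f^{-1}(Y_t,t)$ therefore has the generator

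$$\mathcal L_th=\frac DJ\,\nabla\cdot\left(Jg^{-1}\nabla h\right),\qquad g=(\nabla f)^{T}\nabla f . \tag{4}$$

In one dimension, with primes denoting $x$ derivatives,

$$dX=\frac{\sqrt{2D}}{f'}\,dW-\frac{Df''}{f'^3}\,dt . \tag{5}$$

No time derivative of $f$ appears in these equations.

We compare pulses emitted at $x$ and $x'$ at time 1 through the total variation distance

$$\mathrm{TV}_t(x,x')=\sup_B|\Pr\nolimits_x(X_t\in B)-\Pr\nolimits_{x'}(X_t\in B)|,$$

which is non-increasing in $t$. Mixing is *complete* if this distance tends to zero for all $x,x'$.

### C. Conformal time and conformal length

Alongside the conformal time we introduce the *conformal length* $\ell$:

$$\tau(s,t)=\int_s^t\frac{dr}{a(r)^2},\qquad \ell(s,t)=\sqrt D\int_s^t\frac{dr}{a(r)\sqrt{r-s}} . \tag{6}$$

We write $\tau_\infty=\tau(1,\infty)$ and $\ell_\infty=\ell(1,\infty)$.

Call an interval $[s,t]$ an *epoch* if $a(t)\le2a(s)$, and define its *step* as

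$$\sigma=\sqrt{D(t-s)}\,/\,a(s). \tag{7}$$

Put $q=\min(K,2)$. Any interval $[s,t]$ can be cut into epochs at the first times $t_k$ with $a(t_k)=q^ka(s)$, the last epoch being truncated at $t$. Their steps $\sigma_k$ satisfy

$$D\tau\le\sum_k\sigma_k^2\le q^2D\tau,\qquad \frac{\ell}{2}\le\sum_k\sigma_k\le\frac{q^2}{2(q-1)}\,\ell . \tag{8}$$

The first pair of inequalities is immediate. For the second, set $T_k=t_k-s$ and

$$U=\frac{\sqrt D}{a(s)}\sum_kq^{-k}\left(\sqrt{T_{k+1}}-\sqrt{T_k}\right).$$

Then $2U/q\le\ell\le2U$. Moreover,

$$\sqrt{T_{k+1}}-\sqrt{T_k}\le\sqrt{T_{k+1}-T_k}\le\sum_{j\le k}\left(\sqrt{T_{j+1}}-\sqrt{T_j}\right).$$

Multiplying by $q^{-k}$ and summing gives $U\le\sum_k\sigma_k\le qU/(q-1)$, as required.

Thus $\sqrt{D\tau}$ adds the steps in quadrature, whereas $\ell$ adds them linearly.

## III. Propagator and moments for the case of non-uniform expansion

### A. Generic results

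#### 1. Height of the propagator

We follow the argument given for incompressible flows in Ref. [14]. It uses the logarithmic Sobolev inequality (Ref. [16], Theorem 8.14): if $\int w^2=1$ and $b>0$, then

$$\int w^2\ln w^2\le\frac b\pi\int|\nabla w|^2-d-\frac d2\ln b .$$

Let $P$ solve Eq. (3) on $[s,s+T]$, starting from a smooth, compactly supported probability density. At time $s+\lambda T$, with $0<\lambda<1$, put $p=1/(1-\lambda)$ and $w^2=P^p/\int P^p$. Differentiation gives

$$\frac{d}{d\lambda}\ln\|P\|_p=\int w^2\ln w^2-4DT\lambda(1-\lambda)\int|\nabla w|^2-T\lambda\int w^2\,\nabla\cdot u .$$

The last term is non-positive by Eq. (1). Choose $b=4\pi DT\lambda(1-\lambda)$ and integrate over $\lambda$, using $\int_0^1\ln[\lambda(1-\lambda)]\,d\lambda=-2$. As the initial density shrinks to a point, we find that the propagator obeys

$$G(y,t|y',s)\le[4\pi D(t-s)]^{-d/2}. \tag{9}$$

#### 2. Moments of the displacement

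Consider an interval of duration $T$ on which $|\nabla f\,e|\ge\alpha$ for all unit vectors $e$, and $J\le\Lambda\alpha^d$. Start the particle at $x$ and let $r$ be the elapsed time. Following Nash [12], we compare the moment $M=\alpha\langle|X-x|\rangle$ with the entropy $S=-\int P\ln P\,dy$.

With $I=\int|\nabla P|^2/P$, Eqs. (1) and (3) give

$$\dot S=DI+\int P\,\nabla\cdot u\ge DI .$$

The function $\alpha|f^{-1}(y,\cdot)-x|$ has zero material derivative and gradient at most 1. Hence

$$\dot M\le D\int|\nabla P|\le D\sqrt I\le\sqrt{D\dot S}.$$

By Eq. (9), $\Sigma=S-(d/2)\ln(4\pi Dr)$ is non-negative. The Cauchy-Schwarz inequality and an integration by parts then yield

$$M(r)^2\le2D\sqrt r\int_0^r\dot S(r')\sqrt{r'}\,dr'\le2Dr\,[\Sigma(r)+d]. \tag{10}$$

Now $S$ equals the entropy of $X$ plus $\langle\ln J\rangle$. The entropy of $X$ is at most $d\ln\langle|X-x|\rangle+C_d$, by comparison with an exponential density. Here $C_d$ depends only on $d$. For $\mu=M/\sqrt{Dr}$, Eq. (10) becomes $\mu^2\le2\ln\Lambda+2d\ln\mu+C_d$. Consequently,

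$$\langle|X-x|\rangle\le b_T\equiv\frac{C_d}{\alpha}\sqrt{DT(1+\ln\Lambda)} \tag{11}$$

for all starting points and all subintervals.

Let $\xi$ be the largest distance from $x$ reached during the interval. From any position and time, the particle ends the interval within distance $4b_T$ of that position with probability at least $3/4$. By the strong Markov property, $\frac34\Pr(\xi\ge8b_T)\le\frac14$. Iterating,

$$\Pr(\xi\ge8nb_T)\le3^{-n},\qquad n=1,2,\dots \tag{12}$$

In particular, $\langle2^{\xi/(8b_T)}\rangle\le6$.

In an epoch we may take $\alpha=a(s)/K$ and $\Lambda=(2K^2)^d$, so that $b_T\le C\sigma$. For $\theta\sigma\le c$, Jensen's inequality gives $\langle e^{\theta\xi}\rangle\le e^{C\theta\sigma}$. For larger $\theta$, cut the epoch into $n=\lceil(\theta\sigma/c)^2\rceil$ equal parts. Each has step at most $\sigma/\sqrt n$ and contributes a factor of at most 6. Therefore, from any starting point,

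$$\langle e^{\theta\xi}\rangle\le\exp\left(C\theta\sigma+C\theta^2\sigma^2\right),\qquad\theta>0. \tag{13}$$

It follows that $\langle\xi\rangle\le C\sigma$ and $\langle\xi^2e^{\xi/\sigma}\rangle\le C\sigma^2$. For any random variable with $|\Delta|\le\xi$, Taylor's formula then gives

$$\langle e^{\theta\Delta}\rangle\le1+\theta\langle\Delta\rangle+C\theta^2\sigma^2,\qquad0<\theta\sigma\le1. \tag{14}$$

#### 3. Lower bounds

Rescale an epoch to $0\le r\le1$ and measure comoving lengths in units of $\sigma$. Given a measurable function $0\le H\le1$, let $h(z,r)$ be the mean of $H(X_1)$ when $X_r=z$. We claim that for every $L$ there is $c_L>0$, depending only on $d,K,L$, such that

$$h(x',1/4)\ge\tfrac12\ \text{ and }\ |x-x'|\le L\quad\Longrightarrow\quad h(x,0)\ge c_L . \tag{15}$$

The proof uses the logarithmic estimate of Refs. [12,13], and its constants may depend on $L$. Take $x'=0$. We may assume $H\ge\epsilon>0$, since the constants will not depend on $\epsilon$.

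By Eq. (4), $m\,\partial_rh+\nabla\cdot(A\nabla h)=0$, where $m=J/a(s)^d$ and $A=m\,a(s)^2g^{-1}$. Both $m$ and the eigenvalues of $A$ lie between $c$ and $C$, and $\partial_rm\ge0$. Two further facts are available:

- By Eq. (9), the density of $X$ is at most $C$ once a time $1/4$ has elapsed.
- By Eq. (12), there is a ball $B$ about the origin that contains the whole path with probability at least $7/8$, for any start with $|x|\le L$.

For $1/2\le r<1$, let $E_r=\{z\in B:h(z,r)\ge1/4\}$. For a particle started at the origin at time $1/4$,

$$\tfrac12\le\langle h(X_r,r)\rangle\le\tfrac14+\tfrac18+C|E_r| .$$

Hence $|E_r|\ge c$.

Put $v=-\ln h\ge0$ and $\Phi=\int mvw\,dz$, where $w$ is the standard Gaussian density. Then

$$\dot\Phi=\int(\partial_rm)\,vw+\int A\nabla v\cdot\nabla w+\int w\,A\nabla v\cdot\nabla v\ \ge\ c\int w|\nabla v|^2-C,$$

because the first integral is non-negative and $\int|\nabla w|^2/w$ is finite.

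Let $\bar v=\int vw$. The Gaussian Poincaré inequality gives $\int w|\nabla v|^2\ge\int w(v-\bar v)^2$. Since $v\le\ln4$ on $E_r$, the last integral is at least $c\,(\bar v-\ln4)_+^2$. Also $\Phi\le C\bar v$, so

$$\dot\Phi\ge c\Phi^2-C,\qquad1/2\le r<1 . \tag{16}$$

If $\Phi(1/2)$ exceeded a suitable constant, $\Phi$ would blow up before $r=1$. This is impossible because $v\le\ln(1/\epsilon)$. Thus $\Phi(1/2)\le C$, and the part of $B$ where $v(\cdot,1/2)>V$ has volume at most $C/V$. For a large constant $V$, a particle started at $x$ at time 0 lies in the rest of $B$ at time $1/2$ with probability at least $1/2$. Hence $h(x,0)\ge e^{-V}/2$, which proves Eq. (15).

We draw two consequences, in the original units, for an epoch $[s,t]$.

First, let $H$ be the indicator of the half-space $z^{(1)}\ge x^{(1)}+\sigma$, where the superscript labels a Cartesian component. By Eq. (12), the hypothesis of Eq. (15) holds at a point $C\sigma$ ahead of $x$. Therefore, from any starting point,

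$$\Pr\left(X_t^{(1)}-X_s^{(1)}\ge\sigma\right)\ge p_0(d,K)>0 . \tag{17}$$

Second, for any measurable set $E$, the hypothesis holds at $x$ for the indicator of $E$ or for that of its complement. For pulses emitted at time $s$, this gives

$$\sup_E|\Pr\nolimits_x(X_t\in E)-\Pr\nolimits_{x'}(X_t\in E)|\le1-c_L\qquad\text{if }|x-x'|\le L\sigma . \tag{18}$$

### B. Growth ratchets

We now show that a single epoch can produce a systematic displacement of order $\sigma$. Start in one dimension with $D=1$, and define

$$\phi_j(z)=q^{j/3}[z+\psi_j(z)],\qquad\psi_0=\psi_3=0,\quad\psi_1=\frac{\varepsilon\sin2\pi z}{2\pi},\quad\psi_2=\pm\frac{\varepsilon\cos2\pi z}{2\pi}. \tag{19}$$

We also need an odd version. In it, $\psi_j(z)$ is replaced by $\operatorname{sgn}(z)\chi(|z|)\psi_j(|z|)$, where the smooth function $\chi$ vanishes near 0 and equals 1 on $[1,\infty)$. Fix $\varepsilon>0$ so small that $\phi_0'\le\phi_1'\le\phi_2'\le\phi_3'$ in both versions.

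The protocol is as follows. For $j=0,1,2$, hold the medium in configuration $\phi_j$ for a time $T$. Then pass to $\phi_{j+1}$ in a time $\delta$, by a monotone convex interpolation whose time derivatives all vanish at both ends. Denote the resulting map by $\phi(z,r)$, with $0\le r\le N=3(T+\delta)$, and the comoving position by $Z$.

Consider the periodic version. The coefficients in Eq. (5) are bounded independently of $\delta$, so the mean absolute displacement during each switch is $O(\sqrt\delta)$.

During hold $j$, the physical position $\phi_j(Z)$ is a Brownian motion. The mean of $Z+\psi_j(Z)$ is therefore conserved. As $T\to\infty$, the law of $Z$ modulo 1 at the end of the hold tends to the density $1+\psi_j'$, uniformly in the starting point. Hold 0 produces no mean displacement, and the other two give

$$\langle Z_N-Z_0\rangle\longrightarrow\sum_{j=1}^2\int_0^1\psi_j\,(\psi_{j-1}'-\psi_j')\,dz=\pm\frac{\varepsilon^2}{4\pi} \tag{20}$$

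as $T\to\infty$ and $\delta\to0$, uniformly in $Z_0$. Fix $T$ and $\delta$ so that the mean has the indicated sign and magnitude at least $\varepsilon^2/8\pi$.

In the odd version, a particle starting at $z>1$ moves as in the periodic version until it reaches 1. The probability of reaching 1 tends to zero as $z\to\infty$, while the second moments of the displacements stay bounded. Hence $\pm\langle|Z_N|-|Z_0|\rangle\ge\varepsilon^2/16\pi$ when $|Z_0|$ exceeds a constant. The same bound holds for $\pm\langle Z_N-Z_0\rangle$ when $Z_0$ exceeds that constant.

Now take the epochs $[t_k,t_{k+1}]$ of Sec. II C, with $t_0=1$, and set $\lambda_k=\sigma_k/\sqrt N$. In epoch $k$ define

$$F(x,t)=q^k\lambda_k\,\phi\!\left(\frac x{\lambda_k},\,N\frac{t-t_k}{t_{k+1}-t_k}\right),\qquad f^{(i)}(x,t)=F(x^{(i)},t). \tag{21}$$

This map is smooth, and $F'$ is non-decreasing in time. Both $F'$ and $a$ lie in $[q^k,q^{k+1}]$, so Eqs. (1) and (2) hold. The coordinates of the particle are independent. In epoch $k$, each is $\lambda_k$ times a copy of $Z$.

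Write $X_k$ for one coordinate at time $t_k$, and condition on $X_k=x$. We obtain three media, with a constant $C_*=C_*(K)$:

$$\text{conveyor (periodic, }+):\quad\langle X_{k+1}-x\rangle\ge c\sigma_k\quad\text{for all }x; \tag{22}$$

$$\text{trap (odd, }-):\quad\langle|X_{k+1}|-|x|\rangle\le-c\sigma_k\quad\text{for }|x|\ge C_*\sigma_k; \tag{23}$$

$$\text{repeller (odd, }+):\quad\langle X_{k+1}-x\rangle\ge c\sigma_k\quad\text{for }x\ge C_*\sigma_k. \tag{24}$$

For the trap, apply Eq. (14) separately for $|x|\ge C_*\sigma_k$ and $|x|<C_*\sigma_k$. There is a constant $c_1>0$ such that

$$\langle e^{\theta|X_{k+1}|}\rangle\le(1-c\theta\sigma_k)\,e^{\theta|x|}+C\theta\sigma_k\qquad\text{for all }x,\text{ if }0<\theta\sigma_k\le c_1 . \tag{25}$$

### C. Diffusive pulses and the Brownian horizon

Let $\Xi(s,t)=\max_{s\le r\le t}|X_r-X_s|$. This is at most the sum of the excursions $\xi_k$ in successive epochs. Equations (8) and (13), with the Markov property, give $\langle e^{\theta\Xi}\rangle\le\exp(C\theta\ell+C\theta^2D\tau)$. Optimizing over $\theta$ in Markov's inequality, we find that in every medium, for all $\rho>0$,

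$$\Pr\left[\Xi(s,t)\ge C\ell(s,t)+\rho\right]\le\exp\left[-\frac{\rho^2}{CD\,\tau(s,t)}\right],\qquad\langle\Xi(s,t)\rangle\le C\ell(s,t). \tag{26}$$

The conveyor attains this bound. If $t_n\le t<t_{n+1}$, Eq. (22) gives $\langle\Xi\rangle\ge c\sum_{k<n}\sigma_k$. Equation (17) shows that $2\langle\Xi\rangle$ is at least $p_0$ times the step of the last, incomplete epoch. Using Eq. (8), we arrive at our first main result: *for every scale factor and every $t>1$,*

$$c\,\ell(1,t)\le\sup_{\text{media}}\langle\Xi(1,t)\rangle\le C\,\ell(1,t). \tag{27}$$

The constants do not depend on $a$, $D$ or $t$.

We next consider the long-time behavior. Suppose that $\ell_\infty<\infty$. Then $\sum_k\langle\xi_k\rangle<\infty$, so $X_t$ converges almost surely: the particle freezes into the medium. By Eq. (26), each pulse stays forever within $C\ell_\infty$ of its source with probability at least $3/4$. Sources more than $2C\ell_\infty$ apart thus have $\mathrm{TV}_t\ge1/2$ at all times.

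Suppose instead that $\ell_\infty=\infty$. If $\tau_\infty=\infty$, the uniform medium mixes completely, and $X_t$ leaves every bounded set. The remaining case is

$$\sum_k\sigma_k^2<\infty,\qquad\sum_k\sigma_k=\infty .$$

Decompose $X_k$, or $|X_k|$, into the sum of its conditional mean increments and a martingale. The variance of the martingale is at most $C\sum_k\sigma_k^2$, so it converges almost surely. In the conveyor, Eq. (22) then implies $X_k\to+\infty$.

In the trap, each coordinate almost surely hits 0. Indeed, whenever $|X_k|<C_*\sigma_k$, it hits 0 during the next hold with probability at least $c$. By the conditional Borel-Cantelli lemma, almost every path that never hits 0 has $|X_k|\ge C_*\sigma_k$ for all large $k$. Equation (23) would then force $|X_k|\to-\infty$, which is impossible.

This implies complete mixing. Take one coordinate, with starting points $|x'|\le|x|$. Since $F$ is odd, $-X$ obeys the same equation as $X$. Let $X'$ move independently until it meets $X$ or $-X$, which happens no later than the first zero of $X$. Let $X'$ follow the path it has met up to that zero, and follow $X$ afterwards. By the strong Markov property this is a valid coupling, and it succeeds almost surely. Applying it to every coordinate gives $\mathrm{TV}_t\to0$.

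We have proved our second main result. *The particle freezes almost surely in every medium if and only if*

$$\int_1^\infty\frac{dt}{a(t)\sqrt t}<\infty . \tag{28}$$

*The same condition is necessary and sufficient for mixing to be incomplete in every medium.*

The failure of the conformal-time criterion requires fine structure. If $|\nabla\nabla f|/a$ is bounded, the drift in Eq. (4) is $O(D/a^2)$. In conformal time, $X$ is then a uniformly elliptic diffusion with bounded drift. It freezes if $\tau_\infty<\infty$ and leaves every bounded set otherwise. The ratchets evade this argument because their physical wavelength follows the diffusion length of each epoch.

### D. Power-law expansion

For $a=t^\gamma$ with $\gamma>0$, Eq. (6) gives, as $t\to\infty$,

$$\frac{\ell(1,t)}{\sqrt D}\sim\begin{cases}t^{1/2-\gamma}/(1/2-\gamma),&\gamma<1/2,\\[2pt]\ln t,&\gamma=1/2,\\[2pt]\mathrm B(1/2,\gamma-1/2),&\gamma>1/2,\end{cases} \tag{29}$$

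where $\mathrm B$ is the beta function. At $\gamma=1/2$ the horizon can grow as $\ln t$, compared with $\sqrt{\ln t}$ in the uniform medium. As $\gamma\downarrow1/2$, the largest event horizon diverges as $(\gamma-1/2)^{-1}$ instead of $(\gamma-1/2)^{-1/2}$.

For $\gamma>1/2$, freezing and incomplete mixing persist under enormous distortions. Keep Eq. (1), but replace Eq. (2) by $|\nabla f\,e|\ge ct^\gamma$ and $J\le\exp(Ct^\zeta)$, with $0\le\zeta<2\gamma-1$. Equations (11) and (12) bound the mean excursion during $[t,2t]$ by a constant times $t^{1/2-\gamma+\zeta/2}$. This is summable over $t=2^j$, which is all that the argument of Sec. III C needs.

For $\gamma<1/2$, every medium mixes at an algebraic rate. We use the weighted coupling argument of Ref. [17]. The epochs $[2^j,2^{j+1}]$ have steps $\sigma_j=\sqrt D\,\kappa^{-j}$, where $\kappa=2^{\gamma-1/2}<1$. Couple two particles maximally in each epoch, and let $Z_j$ be their separation at time $2^j$ divided by $\sigma_j$. Conditionally on the past, $\langle Z_{j+1}\rangle\le\kappa Z_j+C$.

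Set $L=2C/(1-\kappa)$. Define $V_j=1+\omega Z_j$ while the particles are apart, and $V_j=0$ once they coincide. There are two cases.

- If $Z_j\ge L$, then $\langle V_{j+1}\rangle\le1+\omega(1+\kappa)Z_j/2$.
- If $0<Z_j<L$, Eq. (18) gives $\langle V_{j+1}\rangle\le1-c_L+\omega(\kappa L+C)$.

For small $\omega>0$, both bounds are at most $\vartheta V_j$ with a fixed $\vartheta<1$. Hence

$$\mathrm{TV}_t(x,x')\le C\left(1+|x-x'|/\sqrt D\right)t^{-\nu},\qquad\nu=\nu(d,K,\gamma)>0 . \tag{30}$$

For $\gamma=1/2$, the uniform medium mixes completely but the repeller does not. All its steps have the same value $\sigma=\sqrt{D(q^2-1)}$. By Eqs. (14) and (24), for small $\theta$ the process $e^{-\theta X_k}$ is a supermartingale until $X_k$ falls below $C_*\sigma$. For a large starting point $x$, this ever happens with probability at most $e^{-\theta(x-C_*\sigma)}\le1/4$. By symmetry, $\mathrm{TV}_t(x,-x)\ge1/2$ at all times.

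## IV. Survival probability and first-passage time distribution for the case of non-uniform expansion

A *cage* is a bounded open set $\Omega$ in comoving space that contains the starting point. Its physical image $f(\Omega,t)$ is carried by the medium. Let $\Pi(t)$ be the probability that the particle has not left the cage by time $t$.

### A. When survival is always possible

Assume Eq. (28), and let $\Omega$ contain the ball of radius $2\rho$ about the starting point. Choose $n$ so that $\sum_{k\ge n}\langle\xi_k\rangle\le\rho/2$, whatever the position at time $t_n$.

A non-degenerate diffusion with bounded smooth coefficients stays within $\rho$ of its starting point up to time $t_n$ with positive probability. Afterwards it moves by less than $\rho$ with probability at least $1/2$. Thus $\Pi(\infty)>0$.

If Eq. (28) fails, Sec. III C shows that the particle leaves every cage, either in the uniform medium or in the conveyor. Therefore *$\Pi(\infty)>0$ in every medium if and only if Eq. (28) holds, whatever the cage.*

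### B. When absorption is always certain

Let $\Omega$ lie in a ball of radius $R_0$, and define

$$\Psi(T)=\max_{1\le t\le T}\frac{a(t)}{\sqrt t},\qquad n_T=\log_2T,\qquad n=\left\lceil2\sqrt2\,R_0\Psi(T)/\sqrt D\right\rceil .$$

Assume that $\Psi(T)\le\sqrt T/2$ and $n\le n_T$. Cut $[1,T]$ at the times $2^j$ and at the first times when $a=2^k$. This produces at most $n_T+1+\log_2a(T)\le2n_T$ epochs.

The steps of the epochs inside $[2^j,2^{j+1}]$ add up to at least

$$\frac{\sqrt{2^jD}}{a(2^{j+1})}\ge\frac{\sqrt{D/2}}{\Psi(T)} .$$

Group these doubling intervals into $N_T=\lfloor n_T/n\rfloor$ runs of $n$ consecutive intervals. In each run the steps add up to at least $2R_0$. Since $2n_T\le4nN_T$, at least half of the runs contain at most $8n$ epochs.

In such a run, Eq. (17) shows that the particle advances by at least $2R_0$, and so leaves the cage, with conditional probability at least $p_0^{8n}$. Hence, in every medium,

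$$\Pi(T)\le\exp\left(-\tfrac12\,p_0^{8n}\lfloor n_T/n\rfloor\right). \tag{31}$$

If $\Psi(T)/\ln\ln T\to0$ along some sequence $T\to\infty$, the magnitude of the exponent grows as $(\ln T)^{1-o(1)}$ along that sequence. Then $\Pi(\infty)=0$.

Conversely, suppose that $a(t)\ge A_0\sqrt t\,\ln\ln t$ for all large $t$, with $A_0>0$. Start the particle at the origin of the trap and consider one coordinate. For large $k$,

$$\sigma_k\le\frac{q\sqrt{Dt_{k+1}}}{a(t_{k+1})}\le\frac{2\sqrt D}{A_0\ln\ln t_{k+1}} .$$

The increasing sequence $\theta_k=\nu_0\ln\ln t_{k+1}$, with $\nu_0=c_1A_0/(2\sqrt D)$, therefore satisfies $\theta_k\sigma_k\le c_1$. Fix $R>1/\nu_0$ and put

$$V_k=\min\left\{1,\,e^{\theta_k(|X_k|-R)}\right\},\qquad\epsilon_k=\theta_k\sigma_ke^{-\theta_kR}.$$

Increasing $\theta_k$ cannot increase $V_k$. Equation (25) thus gives $\langle V_{k+1}\rangle\le V_k+C\epsilon_k$, conditionally on the past. Also, for large $k$, Eq. (13) gives

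$$\Pr(\xi_k\ge R)\le\frac{\langle e^{\theta_k\xi_k}\rangle-1}{e^{\theta_kR}-1}\le C\epsilon_k .$$

The $\epsilon_k$ are summable. To see this, consider the indices with $e^j\le t_{k+1}<e^{j+1}$. They satisfy $\sigma_k\le\sqrt{De^{j+1}}\,q^{-k}$ and, for large $j$, $q^{k+1}\ge A_0e^{j/2}$. Summing the geometric series bounds the sum of their steps independently of $j$. Their contribution to $\sum_k\epsilon_k$ is therefore $O(j^{-\nu_0R}\ln j)$, and $\nu_0R>1$.

It follows that $V_k+C\sum_{j\ge k}\epsilon_j$ is a non-negative supermartingale. Given $|X_{k_0}|\le R/2$, its maximal inequality bounds the probability that $|X_k|\ge R$ or $\xi_k\ge R$ for some $k\ge k_0$ by

$$e^{-\theta_{k_0}R/2}+C\sum_{k\ge k_0}\epsilon_k .$$

This is less than 1 for large $k_0$. The coordinate stays in $(-R/2,R/2)$ up to time $t_{k_0}$ with positive probability, so it stays in $(-2R,2R)$ forever with positive probability. The coordinates are independent. Hence $\Pi(\infty)>0$ in every sphere about the origin with radius $R_0>C\sqrt D/A_0$.

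These two arguments give our third main result. *If $a(t)/\sqrt t$ is eventually monotone, absorption is certain in every medium and every cage if and only if*

$$\liminf_{t\to\infty}\frac{a(t)}{\sqrt t\,\ln\ln t}=0 . \tag{32}$$

This threshold differs from the scale $\sqrt{t\ln\ln t}$ of the law of the iterated logarithm, which governs a wall receding through a static medium.

The family $a=\sqrt t\,(1+\ln t)^\beta$ displays all the possibilities. The table refers to a sphere of any radius centered at the starting point, and holds for every $K>1$.

| Range | Uniform medium | Full class of media |
|---|---|---|
| $\beta=0$ | $\Pi(\infty)=0$ | $\Pi(\infty)=0$ always |
| $0<\beta\le1/2$ | $\Pi(\infty)=0$ | $\Pi(\infty)>0$ in the trap |
| $1/2<\beta\le1$ | $\Pi(\infty)>0$ | $\Pi(\infty)=0$ in the conveyor |
| $\beta>1$ | $\Pi(\infty)>0$ | $\Pi(\infty)>0$ always |

### C. Moments of the first-passage time for power-law expansion

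Take $a=t^\gamma$ and a sphere of radius $R_0$, with the particle starting at its center, the origin. The moments of the first-passage time are

$$\langle t^m\rangle=1+m\int_1^\infty t^{m-1}\Pi(t)\,dt,\qquad m>0 .$$

Primed constants below may also depend on $R_0$, $D$ and $\gamma$.

#### 1. Case $\gamma<1/2$

Let $T=C't^{2\gamma}$, which is at most $t$ for large $t$. By Eq. (9), the probability of being in the cage at time $t+T$, from any position at time $t$, is at most

$$|\Omega|\,[Ka(2t)]^d(4\pi DT)^{-d/2}\le\tfrac12,$$

provided $C'$ is large. Iterating gives $\Pi(t)\le C'\exp(-c't^{1-2\gamma})$. All moments are finite in every medium.

#### 2. Case $\gamma=1/2$

In the uniform medium $\Pi(t)$ decays as $t^{-\eta}$, with $\eta=j_1^2D/R_0^2$, where $j_1$ is the first positive zero of the Bessel function $J_{d/2-1}$ [3]. Weak distortions change this dependence on $R_0$ drastically. Assume $R_0\ge C\sqrt D$.

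Equation (31), with $\Psi=1$, shows that in every medium

$$\Pi(t)\le C't^{-\eta_-},\qquad\eta_-=e^{-CR_0/\sqrt D}. \tag{33}$$

The trap comes close to this bound. Here $t_k=q^{2k}$ and the step $\sigma$ is constant. Put $\theta=c_1/\sigma$ and $R=R_0/\sqrt d$. Let $W_k$ be the mean of $e^{\theta|X_k|}$, conditional on that coordinate having stayed in $(-R,R)$ up to time $t_k$.

By Eq. (13), the conditional probability of leaving during epoch $k$ is at most $Ce^{-\theta R}W_k$. Equation (25) then gives

$$W_{k+1}\le\frac{(1-c)W_k+C}{1-Ce^{-\theta R}W_k},\qquad W_0=1 .$$

For large $\theta R$, induction yields $W_k\le\max(1,2C/c)$. The probability of escape per epoch is thus at most $Ce^{-\theta R}$, and

$$\Pi(t)\ge c't^{-\eta_+},\qquad\eta_+=e^{-cR_0/\sqrt D}. \tag{34}$$

Moments of order $m<\eta_-$ are therefore finite in every medium, while those of order $m\ge\eta_+$ diverge in the trap.

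The conveyor has the opposite effect. For a small fixed value of $\theta\sigma$, Eqs. (14) and (22) give $\langle e^{-\theta X_k}\rangle\le e^{-ck}$. Hence $\Pi(t_k)\le e^{\theta R_0-ck}$. The decay exponent is then bounded below independently of the size of the cage.

#### 3. Case $\gamma>1/2$

Equation (28) holds, so $\Pi(\infty)>0$ and all moments diverge in every medium. The argument of Sec. IV A also applies to the unbounded distortions considered in Sec. III D.

## V. Concluding remarks

We have extended the long-time theory of Ref. [3] from uniform expansion to all expansions of bounded distortion in which no volume element shrinks. Each epoch of growth displaces the particle by about one diffusion step. Under uniform growth these displacements are unbiased and add in quadrature. Under non-uniform growth they can add coherently, but Eq. (13) shows that they cannot be made much larger. This leads to the sharp horizon (27) and to the criteria (28) and (32).

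For power laws, the crossover at $\gamma=1/2$ holds throughout the class. At the crossover, which is the radiation-dominated case of cosmology, arbitrarily weak inhomogeneities can prevent mixing and change which first-passage moments exist.

Several questions remain open. Our bounds are sharp up to constants, and we have not found the optimal constants or their dependence on $K$. We have shown complete mixing in every medium for power laws with $\gamma<1/2$, but have no exact criterion for it for general $a(t)$. Contracting media and intrinsic drifts are not covered. Finally, the ratchets are deliberately constructed. Their wavelength is the diffusion length, so it would be worth examining whether they can arise when growth is itself regulated by a diffusing signal.
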